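\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{re}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Large isoperimetric regions by optimal transport]
{Large isoperimetric regions in asymptotically flat 3-manifolds by optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yu's theorem that, in an asymptotically flat 3-manifold of positive mass, the isoperimetric region of each large volume is unique and is bounded by a leaf of the canonical foliation. The method is to carry out Gromov's proof of the Euclidean isoperimetric inequality in an orthonormal frame whose divergence records the mass.
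\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a smooth, connected, complete Riemannian 3-manifold without boundary (for a horizon boundary, see Remark \ref{re:boundary}). We call it asymptotically flat if its scalar curvature $R_g$ is integrable and the complement of a compact set has a chart onto $\{x\in\R^3:|x|>\frac12\}$ in which
\begin{equation}\label{decay}
g_{ij}=\delta_{ij}+h_{ij},\qquad |h|+|x||\partial h|+|x|^2|\partial^2h|=O(|x|^{-\tau})
\end{equation}
for some $\tau>\frac12$. With repeated indices summed, its ADM mass is
\[
m=\lim_{r\to\infty}\frac1{16\pi}\int_{\{|x|=r\}}(\partial_ih_{ij}-\partial_jh_{ii})\frac{x^j}{r}.
\]

Huisken and Yau \cite{HY} found that an end asymptotic to Schwarzschild with $m>0$ carries a canonical foliation by constant mean curvature (CMC) spheres, stable under volume preserving variations. The extension to the asymptotics \eqref{decay} is due to Nerz \cite{Nerz}. We need it in the form used in \cite[Theorem 1.1]{Yu}; see also \cite[Theorem 1]{EK}.

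\begin{thm}[Nerz]\label{thm:nerz}
Let $(M,g)$ be asymptotically flat with $m>0$, and assume that $R_g\ge0$ or $R_g=O(|x|^{-\frac52-\tau})$. The complement of a compact set is foliated by nested stable CMC spheres $\{\Sigma_\sigma\}_{\sigma>\sigma_*}$ of mean curvature $2/\sigma$. If $\Sigma^k$ are stable CMC spheres of mean curvature $2/\sigma_k$, where $\sigma_k\to\infty$, and $\sigma_k^{-1}\Sigma^k$ converges to $\{|x|=1\}$ in $C^{2,\alpha}$ for all $\alpha\in(0,1)$, then $\Sigma^k=\Sigma_{\sigma_k}$ for large $k$.
\end{thm}

One may ask whether the leaves minimize area globally. By a \emph{region} we mean a bounded set $\Omega\subset M$ of finite perimeter $P(\Omega)=\mathcal H^2(\partial^*\Omega)$, taken up to null sets. The isoperimetric profile is
\[
A(V)=\inf\{P(\Omega):\Omega\text{ is a region with }\vol(\Omega)=V\},
\]
and a region attaining the infimum is called isoperimetric.

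Bray \cite{Bray} answered the question in the Schwarzschild manifold, and Eichmair and Metzger \cite{EM1,EM2} in manifolds asymptotic to it. For general asymptotics, progress came from Huisken's isoperimetric mass \cite{Huisken},
\[
m_{iso}=\sup_{\{\Omega_k\}}\limsup_{k\to\infty}\frac{2}{P(\Omega_k)}\Big(\vol(\Omega_k)-\frac{P(\Omega_k)^{3/2}}{6\sqrt\pi}\Big),
\]
where $\{\Omega_k\}$ runs over the exhaustions of $M$. A computation of Miao on coordinate balls, given in \cite{FST}, shows that $m_{iso}\ge m$. When $R_g\ge0$, the sharp isoperimetric inequality $m_{iso}\le m$ was proved by Jauregui and Lee \cite{JL} and by Chodosh, Eichmair, Shi and Yu \cite{CESY}. Both proofs rest on the weak inverse mean curvature flow of Huisken and Ilmanen.

The subject of this paper is the following theorem of Yu \cite[Theorem 1.6]{Yu}. The case $R_g\geq0$ goes back to \cite{CESY}.

\begin{thm}\label{mainthm}
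Let $(M,g)$ be asymptotically flat with $m>0$, and assume that $R_g\ge0$ or $R_g=O(|x|^{-\frac52-\tau})$. There is $V_0>0$ such that, for every $V>V_0$, there is exactly one isoperimetric region of volume $V$. Its boundary is a leaf of the canonical foliation.
\end{thm}

The proof also gives the corollary drawn in \cite{Yu}, with no condition on $R_g$ beyond integrability.

\begin{cor}\label{cor:mass}
If $(M,g)$ is asymptotically flat with $m>0$, then $m_{iso}=m$.
\end{cor}

As in \cite{CESY,Yu}, the task is to show that large isoperimetric regions are centered, so that Theorem \ref{thm:nerz} applies. In \cite{CESY} this is done by following their boundaries under mean curvature flow. Yu instead fills in a leaf, smooths the corners, and deforms conformally to a metric of nonnegative scalar curvature and smaller mass, to which he applies the sharp isoperimetric inequality. He takes the existence of minimizers from Carlotto, Chodosh and Eichmair \cite{CCE}.

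Here the centering comes from one application of the divergence theorem. Let $\nabla u$ be the Brenier map from a region to the unit ball, computed in the chart. For any orthonormal frame $\{e_j\}$ the field $(\partial_ju)e_j$ has length at most one, so its flux bounds the perimeter from below. To first order, rotating the frame changes this bound only through the divergences $\dv_ge_j$. We choose the rotation that reduces these to a multiple of the Newtonian field of an integrable density with total mass $m$. No geometric flow, positive mass theorem or deformation of the metric is involved. The bound holds for all regions, so it leads to the existence of minimizers as well. Besides Theorem \ref{thm:nerz}, we quote two classical Euclidean facts (Theorems \ref{thm:brenier} and \ref{thm:stability}) and the standard compactness and regularity theory for perimeter.

The transport proof of the Euclidean isoperimetric inequality is due to Gromov \cite[Appendix I]{MS}; we use the version with the Brenier map, as Figalli, Maggi and Pratelli \cite{FMP} do. Fixing the rotation of a frame in order to study the mass is an idea of Nester \cite{Nester}. The term $4\pi m\lambda|\xi|^2$ by which we detect the center is the one that Eichmair and Koerber \cite{EK} computed for perturbed spheres of radius $\lambda$ and center $\lambda\xi$, $|\xi|<1$; compare also \cite[Section 4]{Yu}.

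In Section 2 we construct the frame. In Section 3 we derive the area estimates. Theorem \ref{mainthm} and its corollary are proved in Section 4.

\section{Rotating the frame}
We may assume that $\frac12<\tau<1$. For $r\ge1$, let $B_r\subset M$ be the region enclosed by $\{|x|=r\}$. Euclidean balls are written $D_r(a)$, with $D=D_1(0)$. The symbols $\nabla$, $\dv$, $\tr$ and $|\cdot|$ are Euclidean unless they carry the index $g$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $(M,g)$ and the chart.

Extend $h$ from $\{|x|\ge1\}$ to a smooth symmetric matrix field on $\R^3$, and put
\[
U_j=\partial_ih_{ij}-\partial_jh_{ii},\qquad f=\dv U.
\]
Then $f$ is the linearized scalar curvature, that is, $R_g=f+O(|x|^{-2-2\tau})$. As $2+2\tau>3$, this and the definition of $m$ give
\begin{equation}\label{totalmass}
f\in L^1(\R^3),\qquad\int_{\R^3}f\,dx=16\pi m.
\end{equation}
Let $\Gamma(x)=x/(4\pi|x|^3)$. Define a vector field $G$ and an antisymmetric matrix field $W$ by
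\[
G=\Gamma*f,\qquad W_{ij}=\Gamma_i*U_j-\Gamma_j*U_i.
\]
We have $|U|\le C|x|^{-1-\tau}$ and $|\partial U|\le C|x|^{-2-\tau}$, while $|x|^{-2}*|x|^{-s}=C_s|x|^{1-s}$ for $1<s<3$ by scaling. So $G$ and $W$ are well defined and smooth, and
\begin{equation}\label{decayW}
|W|\le C|x|^{-\tau},\qquad|\partial W|+|G|\le C|x|^{-1-\tau}.
\end{equation}
Since $\dv\Gamma$ is the Dirac mass at the origin, we obtain the Helmholtz decomposition
\begin{equation}\label{helmholtz}
\partial_iW_{ij}=U_j-G_j,\qquad\dv G=f.
\end{equation}

\begin{lm}\label{lm:frame}
There are smooth vector fields $e_j=e_{ij}\partial_i$, $j=1,2,3$, on $M$, vanishing on $B_1$, with the following properties.
\begin{enumerate}
\item[(i)] $|z_je_j|_g\le|z|$ for all $z\in\R^3$, with equality outside a fixed compact set.
\item[(ii)] The symmetric part $S$ of the matrix $(e_{ij})$ is positive semidefinite.
\item[(iii)] On $\{|x|\ge1\}$ we have $e_{ij}=\delta_{ij}+O(|x|^{-\tau})$ and
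\[
S=I-\tfrac12h+O(|x|^{-2\tau}),\qquad\dv_ge_j=-\tfrac12G_j+O(|x|^{-1-2\tau}).
\]
\end{enumerate}
\end{lm}
\begin{proof}
Let $\eta:M\to[0,1]$ be smooth, zero on a large ball $B_{r_0}$, and one near infinity. Set
\[
(e_{ij})=\eta\,(I+h)^{-1/2}\exp(\tfrac12W).
\]
The matrix $\exp(\frac12W)$ is orthogonal, so $g(e_j,e_k)=\eta^2\delta_{jk}$. This gives (i). The matrix multiplying $\eta$ tends to $I$ at infinity, so (ii) holds if $r_0$ is large. By \eqref{decay}, \eqref{decayW} and Taylor's formula,
\[
(e_{ij})=I-\tfrac12h+\tfrac12W+Q,\qquad|Q|+|x||\partial Q|=O(|x|^{-2\tau}).
\]
The expansions of $e_{ij}$ and $S$ follow. Finally,
\[
\dv_ge_j=\partial_ie_{ij}+e_{ij}\partial_i\log\sqrt{\det g}
=\tfrac12\big(-\partial_ih_{ij}+\partial_iW_{ij}+\partial_jh_{ii}\big)+O(|x|^{-1-2\tau}),
\]
and the bracket equals $-G_j$ by \eqref{helmholtz}.
\end{proof}

The field $G$ detects how far a large ball is from being centered.

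\begin{lm}\label{lm:ball}
As $\lambda\to\infty$, uniformly in $a\in\R^3$,
\[
\int_{D_\lambda(a)}G\cdot\frac{x-a}{\lambda}\,dx=8\pi m\lambda\Big(1-\frac{|a|^2}{\lambda^2}\Big)_++o(\lambda).
\]
\end{lm}
\begin{proof}
Let $\phi(x)=(1-|x-a|^2/\lambda^2)_+$. The integral equals
\[
-\frac\lambda2\int_{\R^3}G\cdot\nabla\phi\,dx=\frac\lambda2\int_{\R^3}f\phi\,dx.
\]
Since $|\phi(x)-\phi(0)|\le\min\{1,2|x|/\lambda\}$, the claim follows from \eqref{totalmass} and dominated convergence.
\end{proof}

\section{Transporting regions and area estimates}
We recall two facts about $\R^3$. The first is due to Brenier \cite{Brenier} and McCann \cite{Mc1,Mc2}; see also \cite[Section 2]{FMP}. For a convex function $u$, we write $\nabla^2u$ for the density of the absolutely continuous part of its distributional Hessian.

\begin{thm}\label{thm:brenier}
Let $E\subset\R^3$ be bounded and measurable with $|E|=\frac{4\pi}3\rho^3>0$. There is a convex $1$-Lipschitz function $u:\R^3\to\R$ whose gradient pushes the uniform probability measure on $E$ forward to that on $D$. These properties determine $\nabla u$ a.e.\ on $E$, and $\det\nabla^2u=\rho^{-3}$ a.e.\ on $E$.
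\end{thm}

We call $u$ a Brenier potential of $E$. The second fact is the qualitative stability of the Euclidean isoperimetric inequality, which follows for instance from \cite[Theorem 1.1]{FMP}.

\begin{thm}\label{thm:stability}
If the sets $F_k\subset\R^3$ have volume $\frac{4\pi}3+o(1)$ and perimeter at most $4\pi+o(1)$, then $|F_k\triangle D_1(\xi_k)|\to0$ for some points $\xi_k\in\R^3$.
\end{thm}

Error terms will be handled by the following bound. If $Z\in L^1(\R^3)$, $|Z|\le2$ and $0\le s<3$, then splitting the integral at $|x-y|=\|Z\|_{L^1}^{1/3}$ gives
\begin{equation}\label{riesz}
\int_{\R^3}\frac{|Z(x)|}{|x-y|^s}\,dx\le C_s\|Z\|_{L^1}^{1-s/3}\qquad\text{for all }y\in\R^3.
\end{equation}

The next proposition is the main estimate. Note that $\lambda^{2-2\tau}=o(\lambda)$.

\begin{pro}\label{pro:lower}
Let $\Omega$ be a region of volume $\frac{4\pi}3\lambda^3$ with $\lambda\gg1$. Regard $E=\Omega\setminus B_1$ as a subset of $\R^3$, and let $u$ be a Brenier potential of $E$. Then
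\[
P(\Omega)\ge4\pi\lambda^2-\frac12\int_EG\cdot\nabla u\,dx-C\lambda^{2-2\tau}.
\]
\end{pro}
\begin{proof}
Write $|E|=\frac{4\pi}3\rho^3$. By \eqref{riesz}, $\int_E|x|^{-s}dx\le C\rho^{3-s}$ for $s=\tau,\,2\tau,\,1+2\tau$. Since
\begin{equation}\label{volumeform}
dV_g=\big(1+\tfrac12\tr h+O(|x|^{-2\tau})\big)dx,
\end{equation}
we have $\frac{4\pi}3(\lambda^3-\rho^3)=\frac12\int_E\tr h\,dx+O(\rho^{3-2\tau})$, and in particular $\lambda=\rho+O(\rho^{1-\tau})$. Using the identity $\rho^3+2\lambda^3=3\rho\lambda^2+(\lambda-\rho)^2(\rho+2\lambda)$, we get
\begin{equation}\label{radii}
\frac1\rho\int_E(3+\tr h)\,dx=\frac{4\pi}{3}\,\frac{\rho^3+2\lambda^3}{\rho}+O(\lambda^{2-2\tau})=4\pi\lambda^2+O(\lambda^{2-2\tau}).
\end{equation}

Let $v\in C^\infty(\R^3)$ satisfy $|\nabla v|\le1$ on $E$. The vector field $Y=(\partial_jv)e_j$ is smooth on $M$. Because $\nabla^2v$ is symmetric,
\[
\dv_gY=\tr(S\nabla^2v)+\partial_jv\,\dv_ge_j.
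\]
Let $\nu$ be the outer $g$-unit normal of $\Omega$. The divergence theorem, Lemma \ref{lm:frame}(iii) and \eqref{decayW} give
\begin{equation}\label{flux}
\int_{\partial^*\Omega}g(Y,\nu)\,d\mathcal H^2=\int_E\tr(S\nabla^2v)\,dV_g-\frac12\int_EG\cdot\nabla v\,dx+O(\lambda^{2-2\tau}),
\end{equation}
uniformly in $v$.

Take for $v$ the mollifications $u_\varepsilon$ of $u$. They are convex and $1$-Lipschitz. By Lemma \ref{lm:frame}(i) and (ii), the left side of \eqref{flux} is at most $P(\Omega)$, and $\tr(S\nabla^2u_\varepsilon)\ge0$. As $\varepsilon\to0$, we have $\nabla u_\varepsilon\to\nabla u$ and $\nabla^2u_\varepsilon\to\nabla^2u$ a.e. Fatou's lemma and dominated convergence yield
\[
P(\Omega)\ge\int_E\tr(S\nabla^2u)\,dV_g-\frac12\int_EG\cdot\nabla u\,dx-C\lambda^{2-2\tau}.
\]
The arithmetic--geometric mean inequality for the eigenvalues of $S^{1/2}\nabla^2u\,S^{1/2}$ shows that, a.e.\ on $E$,
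\[
\tr(S\nabla^2u)\,dV_g\ge\frac3\rho(\det S)^{1/3}\,dV_g=\frac1\rho\big(3+\tr h+O(|x|^{-2\tau})\big)dx.
\]
Here we used \eqref{volumeform} and $3(\det S)^{1/3}=3-\frac12\tr h+O(|x|^{-2\tau})$. Now \eqref{radii} completes the proof.
\end{proof}

The same computation recovers the expansion of \cite{FST} for centered balls.

\begin{lm}\label{lm:upper}
Let $V=\frac{4\pi}3\lambda^3=\vol(B_r)$. As $\lambda\to\infty$,
\[
A(V)\le P(B_r)=4\pi\lambda^2-4\pi m\lambda+o(\lambda).
\]
\end{lm}
\begin{proof}
Apply \eqref{flux} with $\Omega=B_r$ and $v=|x|^2/(2r)$, so that $\rho^3=r^3-1$. On $\partial B_r$, the $g$-unit vectors $Y$ and $\nu$ differ by $O(r^{-\tau})$. Hence $g(Y,\nu)=1-\frac12|Y-\nu|_g^2=1+O(r^{-2\tau})$, and the left side of \eqref{flux} is $P(B_r)+O(\lambda^{2-2\tau})$. On the right side,
\[
\tr(S\nabla^2v)\,dV_g=\frac1r\big(3+\tr h+O(|x|^{-2\tau})\big)dx.
\]
So the first term is $4\pi\lambda^2+O(\lambda^{2-2\tau})$ by \eqref{radii}. The second term is $-4\pi m\lambda+o(\lambda)$ by Lemma \ref{lm:ball} with $a=0$.
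\end{proof}

\section{Proof of Theorem \ref{mainthm}}
From now on $m>0$. We first show that regions of nearly least perimeter are centered.

\begin{pro}\label{pro:center}
Let $\Omega_k$ be regions of volumes $V_k=\frac{4\pi}3\lambda_k^3\to\infty$ with $P(\Omega_k)\le A(V_k)+1$. Then
\[
\vol(\Omega_k\triangle B_{\lambda_k})=o(\lambda_k^3)\qquad\text{and}\qquad P(\Omega_k)=4\pi\lambda_k^2-4\pi m\lambda_k+o(\lambda_k).
\]
\end{pro}
\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Let $u_k$ be a Brenier potential of $E_k=\Omega_k\setminus B_1$. The set $E_k\cap\{|x|>\sqrt{\lambda_k}\}$ has Euclidean volume $(1+o(1))V_k$. By \eqref{decay} and Lemma \ref{lm:upper}, its Euclidean perimeter is at most
\[
(1+o(1))P(\Omega_k)+4\pi\lambda_k\le(4\pi+o(1))\lambda_k^2.
\]
By Theorem \ref{thm:stability}, there are points $a_k=\lambda_k\xi_k$ such that the sets $F_k=\lambda_k^{-1}(E_k-a_k)$ satisfy $|F_k\triangle D|\to0$. We do not assume that $\xi_k$ is bounded.

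The function $v_k(y)=\lambda_k^{-1}\big(u_k(a_k+\lambda_ky)-u_k(a_k)\big)$ is a Brenier potential of $F_k$. Along a subsequence, $v_k$ converges locally uniformly to a convex $1$-Lipschitz function $v$, and by convexity $\nabla v_k\to\nabla v$ a.e. Passing to the limit in
\[
\frac1{|F_k|}\int_{F_k}\psi(\nabla v_k)\,dy=\frac1{|D|}\int_D\psi\,dy,\qquad\psi\in C(\overline D),
\]
we see that $v$ is a Brenier potential of $D$. By uniqueness, $\nabla v(y)=y$ a.e.\ on $D$. Therefore the fields
\[
Z_k=\chi_{E_k}\nabla u_k-\chi_{D_{\lambda_k}(a_k)}\frac{x-a_k}{\lambda_k}
\]
satisfy $|Z_k|\le2$ and $\|Z_k\|_{L^1}=o(\lambda_k^3)$. Since $G=\Gamma*f$, Fubini's theorem and \eqref{riesz} with $s=2$ give
\[
\Big|\int_{\R^3}G\cdot Z_k\,dx\Big|\le C\|f\|_{L^1}\|Z_k\|_{L^1}^{1/3}=o(\lambda_k).
\]
Proposition \ref{pro:lower} and Lemma \ref{lm:ball} now imply
\[
P(\Omega_k)\ge4\pi\lambda_k^2-4\pi m\lambda_k+4\pi m\lambda_k\min\{|\xi_k|^2,1\}-o(\lambda_k).
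\]
On the other hand, $P(\Omega_k)\le4\pi\lambda_k^2-4\pi m\lambda_k+o(\lambda_k)$ by Lemma \ref{lm:upper}. As $m>0$, we conclude that $\xi_k\to0$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mass}]
By Proposition \ref{pro:center}, $A(\frac{4\pi}3\lambda^3)=4\pi\lambda^2-4\pi m\lambda+o(\lambda)$. So regions of volume $\frac{4\pi}3\lambda^3\to\infty$ and perimeter $4\pi s^2$ satisfy $\lambda\le s+\frac m2+o(1)$. The quantity in the definition of $m_{iso}$ is then $\frac{2}{3s^2}(\lambda^3-s^3)\le m+o(1)$. By Lemma \ref{lm:upper}, it tends to $m$ along the balls $B_r$.
\end{proof}

It remains to produce minimizers and to improve the convergence. For this we use the familiar devices of penalization and truncation (cf.\ \cite{Almgren,Maggi}). In the next two lemmas, $V=\frac{4\pi}3\lambda^3$ is sufficiently large.

\begin{lm}\label{lm:penalty}
There is $\Lambda>0$, independent of $V$, such that every region $\Omega$ satisfies
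\[
\F(\Omega):=P(\Omega)+\frac\Lambda\lambda\,|\vol(\Omega)-V|\ge A(V),
\]
with equality exactly when $\Omega$ is isoperimetric of volume $V$.
\end{lm}
\begin{proof}
Let $\Phi_t$ be the flow of $X=\eta\,x^i\partial_i$, with $\eta$ as in Section 2. The covariant derivative of $X$ is bounded, so $P(\Phi_t\Omega)\le e^{C|t|}P(\Omega)$. Since $\dv_gX\to3$ at infinity,
\[
\frac d{dt}\vol(\Phi_t\Omega)\ge2\vol(\Phi_t\Omega)-C\ge\frac V2\qquad\text{whenever }\vol(\Phi_t\Omega)\ge\frac V2.
\]
Put $\theta=|\vol(\Omega)-V|/V$. If $\theta\le\frac12$, then $\Phi_t\Omega$ has volume $V$ for some $|t|\le2\theta$, and so $P(\Omega)\ge(1-C\theta)A(V)$. If $\theta>\frac12$, this inequality is trivial once $C\ge2$. As $A(V)/V\le C/\lambda$ by Lemma \ref{lm:upper}, every sufficiently large constant $\Lambda$ has the required property.
\end{proof}

\begin{lm}\label{lm:trim}
There is $\varepsilon>0$, independent of $V$, such that the following holds for every region $\Omega$ with $\vol(\Omega\triangle B_\lambda)\le\varepsilon\lambda^3$.
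\begin{enumerate}
\item[(a)] If $\Omega\not\subset B_{2\lambda}$, then $\F(\Omega\cap B_s)<\F(\Omega)$ for some $s\in(\lambda,2\lambda)$.
\item[(b)] If $B_{\lambda/2}\not\subset\Omega$, then $\F(\Omega\cup B_s)<\F(\Omega)$ for some $s\in(\lambda/2,\lambda)$.
\end{enumerate}
\end{lm}
\begin{proof}
There is $c>0$ with $P(F)\ge c\vol(F)^{2/3}$ for all regions $F$. This is the usual Sobolev inequality of an asymptotically flat manifold. It follows from the Euclidean one on $\{|x|>1\}$ and the Poincar\'e inequality on the connected set $B_2$.

In either case, let $\Omega_s$ be the proposed competitor and put $w(s)=\vol(\Omega\triangle\Omega_s)$. On the given interval, $w$ is monotone and Lipschitz, and $0<w\le\varepsilon\lambda^3$. Cutting along $\partial B_s$ creates two copies of the slice $\partial B_s\cap\Omega$ in case (a), and of $\partial B_s\setminus\Omega$ in case (b). By the coarea formula, this slice has area at most $2|w'(s)|$. Thus, for a.e.\ $s$,
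\[
P(\Omega_s)+P(\Omega\triangle\Omega_s)\le P(\Omega)+4|w'(s)|.
\]
Suppose that $\F(\Omega_s)\ge\F(\Omega)$ for all $s$ in the interval. Then $P(\Omega)\le P(\Omega_s)+\Lambda w/\lambda$, so
\[
c\,w^{2/3}\le4|w'|+\Lambda w/\lambda\le4|w'|+\Lambda\varepsilon^{1/3}w^{2/3}.
\]
If $\Lambda\varepsilon^{1/3}\le c/2$, this gives $|(w^{1/3})'|\ge c/24$ a.e. The interval has length at least $\lambda/2$, so integration yields $\varepsilon^{1/3}\ge c/48$. This is false for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
\textbf{Step 1: existence.} By Proposition \ref{pro:center}, if $V$ is large, then Lemma \ref{lm:trim} applies to every region of volume $V$ and perimeter at most $A(V)+1$. Take a minimizing sequence for $A(V)$. Part (a) replaces its members by subsets of $B_{2\lambda}$ without increasing $\F$. By compactness and lower semicontinuity of perimeter, a subsequence converges to a region with $\F\le A(V)$. By Lemma \ref{lm:penalty}, this region is isoperimetric of volume $V$.

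Moreover, every isoperimetric region $\Omega$ of volume $V$ minimizes $\F$. So Lemma \ref{lm:trim} forces
\begin{equation}\label{trapped}
B_{\lambda/2}\subset\Omega\subset B_{2\lambda}.
\end{equation}

\textbf{Step 2: the boundary is a leaf.} Let $\Omega_k$ be any isoperimetric regions with volumes $\frac{4\pi}3\lambda_k^3\to\infty$, and rescale by $\lambda_k^{-1}$. On $N=\{\frac14<|y|<4\}$, the rescaled metrics $g_k$ converge in $C^2$ to the Euclidean metric. The rescaled regions $\tilde\Omega_k$ converge in measure to $D$ on $N$ by Proposition \ref{pro:center}. By \eqref{trapped}, their entire boundaries lie in $\{\frac12\le|y|\le2\}$. By Lemma \ref{lm:penalty} they are $\Lambda$-minimizers:
\[
P_{g_k}(\tilde\Omega_k;N)\le P_{g_k}(F;N)+\Lambda\vol_{g_k}(F\triangle\tilde\Omega_k)\qquad\text{whenever }F\triangle\tilde\Omega_k\Subset N.
\]
We apply the standard regularity theorem for almost minimal boundaries (\cite{Almgren,Bombieri}; see also \cite[Part III]{Maggi}): when $\Lambda$-minimizers converge in measure to a smooth set, their boundaries are eventually graphs over its boundary, of functions tending to zero in $C^{1,\beta}$ for some $\beta>0$.

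Thus $\partial\tilde\Omega_k$ is a graph over the unit sphere. Its mean curvature with respect to $g_k$ is constant, and at most $\Lambda$ in absolute value. Schauder estimates bound the graphs in $C^{2,\alpha}$ for every $\alpha<1$, so they converge to the unit sphere in each of these norms. In particular, $\partial\Omega_k$ is a sphere of constant mean curvature $2/\sigma_k$ with $\sigma_k/\lambda_k\to1$. It is stable because $\Omega_k$ is isoperimetric. By Theorem \ref{thm:nerz}, $\partial\Omega_k=\Sigma_{\sigma_k}$ for large $k$.

The sequence was arbitrary, so every isoperimetric region of sufficiently large volume is the region enclosed by a leaf. Distinct leaves are nested and therefore enclose different volumes. This proves uniqueness.
\end{proof}

\begin{re}\label{re:boundary}
The proof also covers manifolds with a compact boundary, such as a horizon, where as in \cite{CESY} regions must enclose $\partial M$ and the area of $\partial M$ is not counted. Fill in $\partial M$ by a compact manifold, extend $g$ arbitrarily, and admit only regions containing the filling. This class is preserved by $\Phi_t$, by the operations of Lemma \ref{lm:trim}, and by limits in measure. So the argument is unchanged, and the unique minimizer is bounded by $\partial M$ and a leaf.
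\end{re}

\end{document}
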